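\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathrm H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\kf}{\mathfrak k}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\rf}{\mathfrak r}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\uf}{\mathfrak u}
\newcommand{\nf}{\mathfrak n}
\newcommand{\mf}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lu}{\mathrm L}
\newcommand{\Ru}{\mathrm R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
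\newcommand{\re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]

\begin{document}

\begin{frontmatter}

\title{On pseudo-Riemannian space forms and semisimple symmetric spaces which are Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study left-invariant metrics of nonzero constant curvature and, more generally, locally symmetric left-invariant metrics with nondegenerate Ricci tensor. Dimension and signature are arbitrary.

We first show that a unimodular Lie group with such a metric is semisimple and complete. In particular, $\su(2)$ and $\sll(2,\R)$ are the only unimodular, and hence the only perfect, Lie algebras carrying a metric of nonzero constant curvature. This settles in every signature the perfect case left open by Boucetta for Lorentzian metrics.

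We then describe all Lie groups with a complete left-invariant metric of curvature $-1$. They exist exactly in the signatures $(p,0)$, $(2m,1)$ and $(4m,3)$. In index three they are given by quaternionic unitary matrices intertwining two representations of $\mathrm{SU}(2)$.

Finally, we determine which simply connected semisimple symmetric spaces admit a simply transitive group of isometries. They are the products of Riemannian spaces of noncompact type, group manifolds, and space forms of signature $(2m,1)$ or $(4m,3)$.
\end{abstract}

\begin{keyword}
Lie groups \sep constant curvature \sep left-invariant pseudo-Riemannian metrics \sep symmetric spaces \sep simply transitive actions
\MSC 53C50 \sep \MSC 53C35 \sep \MSC 53C30 \sep \MSC 22E60
\end{keyword}

\end{frontmatter}

\section{Introduction}

By a \emph{pseudo-Riemannian Lie group} we mean a pair $(L,h)$, where $L$ is a connected and simply connected Lie group of dimension $n\geq2$ and $h$ is a left-invariant metric. We write the signature as $(p,q)$, with $q$ the number of negative directions, and call $q$ the \emph{index}. If $h$ has nonzero constant curvature, then a constant multiple of $h$, possibly a negative one, has curvature $-1$. After this normalization $(L,h)$ is locally isometric to
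\[
\Hy^{p,q}=\{v\in\R^{p,q+1}:\langle v,v\rangle=-1\}.
\]
It is complete exactly when it is isometric to the universal cover $\widetilde\Hy^{p,q}$ of a component of this quadric.

Space forms of nonzero curvature are the simplest \emph{semisimple symmetric spaces}, that is, symmetric spaces with nondegenerate Ricci tensor. We say that such a space \emph{is a Lie group} if it is isometric to a pseudo-Riemannian Lie group, or equivalently if a connected group of isometries acts simply transitively on it.

For Riemannian metrics the answer is classical. The Iwasawa decomposition turns every symmetric space of noncompact type into a solvable Lie group, whereas $S^3$ is the only sphere of dimension at least two which is a group. The groups of constant negative curvature were studied by Milnor \cite{Mil} and Heintze \cite{Hei}, and are listed in \cite[Theorem 1.1]{Bou}.

The Lorentzian theory begins with Nomizu \cite{Nom} and Barnet \cite{Bar}. Recently Boucetta \cite{Bou} classified the Lorentzian Lie algebras of nonzero constant curvature in dimension at most four, and in any dimension under assumptions on the center or the derived ideal. He also showed that the only complete semisimple example is $\widetilde{\mathrm{SL}(2,\R)}$. He left open what happens for incomplete metrics on semisimple groups, and whether other perfect Lie algebras occur.

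In higher index, incomplete examples are known in every indefinite signature \cite{KOTT,Bou}. The transitive actions of $\mathrm U(m,1)$ on $\Hy^{2m,1}$ and of $\mathrm{Sp}(m,1)$ on $\Hy^{4m,3}$, used by Kulkarni \cite{Kul}, yield complete ones. Reductive transitive groups are understood through Onishchik's work \cite{Oni}. A list of all closed connected transitive groups on $\Hy^{p,q}$ is proposed in \cite[Theorem 3.1]{Bad}. However, it has no nonreductive entry with $p>q+1$, so it misses most of the groups below, and we do not use it.

Our first result answers Boucetta's questions on perfect Lie algebras, in every signature and for a larger class of metrics.

\begin{theo}\label{unimodular}
Let $(L,h)$ be a locally symmetric pseudo-Riemannian Lie group with nondegenerate Ricci tensor. If $L$ is unimodular, then $L$ is semisimple, $h$ is complete, and $(L,h)$ is isometric to a semisimple Lie group with a bi-invariant metric.

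In particular, if $L$ is unimodular (for instance perfect) and $h$ has nonzero constant curvature, then $L$ is $\mathrm{SU}(2)$ or $\widetilde{\mathrm{SL}(2,\R)}$ and $h$ is a multiple of the Killing metric.
\end{theo}

Our second result describes the complete metrics of nonzero constant curvature. Let $\F$ be $\C$ or $\Ha$, let $d=\dim_\R\F$, and let $e\geq0$. A \emph{datum of size $e$ over $\F$} consists of
\begin{itemize}
\item two Lie algebra representations $\rho,\tau:\im\F\to\so(e)$;
\item an element $\beta\in\im\F$ and matrices $B,B'\in\so(e)$, with $B$ commuting with $\rho$;
\item an $e\times e$ matrix $\Phi$ over $\F$ with invertible real part, such that
\begin{equation}\label{datum}
(u+\rho(u))\Phi=\Phi\,\tau(u)\quad(u\in\im\F),\qquad B\Phi+\Phi\beta=\Phi B'.
\end{equation}
\end{itemize}
When $\F=\Ha$ we also fix a type. We require $\Phi\in\mathrm{Sp}(e)$ in \emph{type I} and $\Phi^t\in\mathrm{Sp}(e)$ in \emph{type II}. Data over $\C$ are all said to be of type I.

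To a datum we attach the space $\lf_\Phi=\im\F\oplus\R D\oplus\R^e\oplus\im\F$, whose elements are written $u+tD+x+z$. The possibly nonzero brackets are
\[
[u,u']=uu'-u'u,\qquad[u,x]=\tau(u)x,\qquad[D,x]=x+B'x,
\]
together with the following ones, which take values in the last summand:
\begin{equation}\label{brackets}
\begin{array}{llll}
\text{I:}&[x,x']=\frac2d\im\sum_j(\Phi x')_j\overline{(\Phi x)_j},&[u,z]=uz-zu,&[D,z]=2z;\\[2mm]
\text{II:}&[x,x']=\frac12\im\sum_j\overline{(\Phi x)_j}(\Phi x')_j,&[u,z]=0,&[D,z]=2z+z\beta-\beta z.
\end{array}
\end{equation}
We endow $\lf_\Phi$ with the quadratic form
\begin{equation}\label{metric}
t^2+|(\re\Phi)x|^2-|u+t\beta|^2+2\langle z,u+t\beta\rangle,
\end{equation}
which has signature $(e+d,d-1)$.

\begin{theo}\label{complete}
A pseudo-Riemannian Lie group is complete with constant curvature $-1$ if and only if it is isometrically isomorphic to one of the following:
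\begin{enumerate}
\item $\mathrm{SU}(2)$ or $\widetilde{\mathrm{SL}(2,\R)}$ with the bi-invariant metric of curvature $-1$;
\item a Riemannian Lie group of curvature $-1$, as listed in \cite[Theorem 1.1]{Bou};
\item the group with Lie algebra $\lf_\Phi$ and metric \eqref{metric}, for a datum over $\C$ or $\Ha$.
\end{enumerate}
Such groups exist exactly in the signatures $(p,0)$, $(2m,1)$ and $(4m,3)$.
\end{theo}

The first equation in \eqref{datum} is solved in Proposition \ref{solve}. The second is linear in $(B,B',\beta)$ and always has the zero solution. In index one, the solvable parts of these groups are closely related to the subgroups of $\mathrm{SO}(2,2m)$ that Oh and Witte \cite{OW} built from matrices without real eigenvalues. In index three, Example \ref{exotic} gives a continuous family deforming the classical example.

Our main result shows that, among all semisimple symmetric spaces, these space forms are the only exceptions to the classical picture.

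\begin{theo}\label{main}
A simply connected semisimple symmetric space is a Lie group if and only if each of its irreducible factors is, up to a nonzero constant multiple of the metric, one of the following:
\begin{enumerate}
\item a Riemannian symmetric space of noncompact type;
\item a simple Lie group with a bi-invariant metric;
\item $\widetilde\Hy^{2m,1}$ with $m\geq2$, or $\Hy^{4m,3}$ with $m\geq1$.
\end{enumerate}
\end{theo}

It is worth comparing this with the existence problem for compact quotients of $\Hy^{p,q}$. There Kobayashi conjectured that, for $p,q\geq1$, the possible signatures are $(2m,1)$, $(4m,3)$ and $(8,7)$; see \cite{KMT}.

Two questions are not treated here. We do not classify incomplete metrics on nonunimodular groups. We also do not give normal forms for the data, and different data may define isomorphic groups.

Section \ref{s2} proves Theorem \ref{unimodular}. In Section \ref{s3} we realize the algebras $\lf_\Phi$ inside $\so(p,q+1)$ and solve the equations defining them. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{complete} and \ref{main}, and Section \ref{s6} summarizes the results in a table.

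We use the structure theory and classification of real semisimple Lie algebras as in \cite{Kna}. We also use the following standard facts. A connected Lie group is homotopy equivalent to any of its maximal compact subgroups, and these are all conjugate. A reductive symmetric space is a vector bundle over an orbit of a maximal compact subgroup \cite{Mos}. Homotopy equivalent closed manifolds have the same dimension.

\section{Proof of Theorem \ref{unimodular}}\label{s2}

Let $M$ be a simply connected symmetric space with nondegenerate Ricci tensor. Let $\g=\h\oplus\qf$ be its transvection algebra, decomposed under the symmetry $\sigma$ at a point $o$. The Ricci tensor is $-\frac12$ times the Killing form on $\qf$. It follows that $\g$ is semisimple and is the algebra of all Killing fields of $M$.

The minimal $\sigma$-stable ideals of $\g$ correspond to the \emph{irreducible factors} of $M$. Each such ideal is either simple or of the form $\sfr\oplus\sfr$, with $\sfr$ simple and $\sigma$ exchanging the summands. In the second case the factor is a \emph{group manifold}, that is, the simply connected group of $\sfr$ with a bi-invariant metric.

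If $(L,h)$ is locally isometric to $M$, its developing map $L\to M$ is equivariant for an isometric action of $L$. This identifies the Lie algebra $\lf$ of $L$ with a subalgebra of $\g$ such that
\[
\g=\lf\oplus\h.
\]
Conversely, every such subalgebra inherits a metric from $\lf\simeq T_oM$. The developing map is the orbit map of $o$ and $M$ is simply connected. Hence $h$ is complete if and only if $L$ is transitive on $M$, and in that case $L$ is simply transitive.

\begin{Le}\label{factor}
Let a Lie group $L$ act on $M_1$ and $M_2$, and simply transitively on $M_1\times M_2$. Then the stabilizer of a point of $M_2$ acts simply transitively on $M_1$.
\end{Le}

\begin{proof}
This stabilizer consists of the elements of $L$ that send a given point $(x_1,x_2)$ into $M_1\times\{x_2\}$.
\end{proof}

Let $G_\C$ be the simply connected complex group of $\g_\C$, let $H_\C$ be the connected subgroup with Lie algebra $\h_\C$, and put $Z=G_\C/H_\C$. This is a simply connected complex manifold of complex dimension $n$. It is homotopy equivalent to a compact symmetric space of real dimension $n$.

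The determinant used in the next lemma is the one familiar from left-symmetric algebras \cite{Hel}.

\begin{Le}\label{det}
If $\lf$ is unimodular, then the simply connected complex group $L_\C$ of $\lf_\C$ acts simply transitively on $Z$, and $L$ acts transitively on $M$.
\end{Le}

\begin{proof}
The connected group $H_\C$ preserves a nondegenerate quadratic form on $\qf_\C$. Hence $Z$ has an invariant holomorphic volume form $\omega$. Let $x_1^*,\dots,x_n^*$ be the vector fields on $Z$ defined by a basis of $\lf$, and put $\delta=\omega(x_1^*,\dots,x_n^*)$. For $g\in L_\C$ we have
\[
\delta(gz)=\det(\operatorname{Ad}g^{-1})\,\delta(z)=\delta(z).
\]
The orbit of $o$ is open and $\delta(o)\neq0$, so the holomorphic function $\delta$ is a nonzero constant. Thus every orbit of $L_\C$ is open, and there is only one. The orbit map is a covering of the simply connected space $Z$, hence a diffeomorphism.

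Finally, $M$ maps equivariantly and locally diffeomorphically onto a real form of $Z$. Since $\delta$ never vanishes, all orbits of $L$ in $M$ are open.
\end{proof}

The count of simple ideals in the next proof follows the homotopy method of Onishchik \cite{Oni}.

\begin{Le}\label{complex}
Let $Z'=G'/H'$ be $Z$ or one of its irreducible factors, with $G'$ simply connected. Suppose a complex Lie group $L'$ acts simply transitively on $Z'$ through a homomorphism $L'\to G'$. Then $L'$ is semisimple. If $Z'$ is irreducible, then $\g'=\sfr\oplus\sfr$ with $\sfr$ simple, and $\lf'$ is one of the two simple ideals.
\end{Le}

\begin{proof}
Let $n'=\dim_\C Z'$. A maximal compact subgroup of $L'\simeq Z'$ is simply connected, hence semisimple, and has real dimension $n'$. Its Lie algebra $\kf'$ satisfies $\kf'\cap i\kf'=0$. So $\lf'=\kf'\oplus i\kf'$ is semisimple.

Now let $Z'$ be irreducible. Multiplication $L'\times H'\to G'$ is a diffeomorphism. Thus the nontrivial reductive group $H'$ is simply connected, hence semisimple. The rank of $\pi_3$ of a complex semisimple group is its number of simple factors. Therefore the number of simple ideals of $\g'$ is the sum of those of $\lf'$ and $\h'$.

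Since $\g'$ has at most two simple ideals, we get that $\g'=\sfr\oplus\sfr$, that $\h'$ is the diagonal, and that $\lf'$ is simple of dimension $\dim\sfr$. Each projection $\lf'\to\sfr$ is zero or bijective. If both were bijective, $\lf'$ would be the graph of an automorphism of $\sfr$. Every automorphism of a nonzero semisimple Lie algebra fixes a nonzero vector \cite{BM}, which contradicts $\lf'\cap\h'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unimodular}]
By Lemmas \ref{det} and \ref{complex}, $h$ is complete and $\lf$ is semisimple. By Lemmas \ref{factor} and \ref{complex}, every minimal $\sigma$-stable ideal $\g'$ of $\g_\C$ is a sum of two simple ideals. One of them is the projection $\lf'$ to $\g'$ of the stabilizer in $\lf_\C$ of the base points of the other factors.

Let $\g_1$ be a minimal $\sigma$-stable ideal of $\g$. Suppose first that its complexification is a single ideal $\g'$. Then $\lf'$ is stable under complex conjugation, so $\g_1$ is not simple. Otherwise the complexification is a sum of two conjugate ideals $\g'\oplus\overline{\g'}$. Then $\g_1\simeq\g'$ as real Lie algebras, and again $\g_1$ is not simple. So all irreducible factors of $M$ are group manifolds.

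If the curvature is a nonzero constant, then $\g_\C=\so(n+1,\C)$. For $n\geq2$ this algebra is simple unless $n=3$. Hence $n=3$ and $\lf$ is a simple ideal of $\g$. The other ideal commutes with $\lf$, so it consists of left-invariant Killing fields, and $h$ is bi-invariant. Thus $\lf$ is $\su(2)$ or $\sll(2,\R)$ and $h$ is a multiple of the Killing form. A perfect Lie algebra is unimodular because $\tr\ad$ vanishes on brackets.
\end{proof}

\section{A family of complete Lie groups of constant curvature and index one or three}\label{s3}

Let $E=\R^e$ and $V=\R^d\oplus E\oplus\R^d$. We write vectors as $v=(w,a,\xi)$ and put
\[
\langle v,v\rangle=2\langle w,\xi\rangle+|a|^2 .
\]
This form has signature $(e+d,d)$. Let $W$ be the first summand, and identify $V/W^\perp=W^*$ with the last one. The stabilizer of $W$ in $\so(V)$ is $\mf\oplus\nf_1\oplus\nf_2$, where
\[
\mf=\gl(d,\R)\oplus\so(E),\qquad\nf_1=\Hom(\R^d,E),\qquad\nf_2=\so(d).
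\]
An element $(A,B)+X+Y$ of this stabilizer acts by
\begin{equation}\label{action}
(w,a,\xi)\longmapsto(-A^tw-X^ta+Y\xi,\;Ba+X\xi,\;A\xi).
\end{equation}
The space $\nf_2$ is central in $\nf=\nf_1\oplus\nf_2$, and
\begin{equation}\label{par}
[(A,B),X]=BX-XA,\quad[(A,B),Y]=-A^tY-YA,\quad[X,X']=X'^tX-X^tX'.
\end{equation}

Now take $\R^d=\F$, and let $\Lu_u$ and $\Ru_u$ denote left and right multiplication by $u$. Given $\rho$, $B$ and $\beta$ as in the Introduction, let $\rf\subset\mf$ be the subalgebra spanned by
\[
(\Lu_u,\rho(u))\quad(u\in\im\F)\qquad\text{and}\qquad D=(-1+\Ru_\beta,B).
\]
Let $\uf_2$ be $\Lu_{\im\F}$ (type I) or $\Ru_{\im\F}$ (type II). We call a subspace $\uf_1\subset\nf_1$ \emph{admissible} if
\begin{equation}\label{adm}
X\mapsto X(1)\text{ is a bijection }\uf_1\to E,\qquad[\rf,\uf_1]\subset\uf_1,\qquad[\uf_1,\uf_1]\subset\uf_2.
\end{equation}
In that case $\rf\oplus\uf_1\oplus\uf_2$ is a subalgebra of $\so(V)$. We give it the metric induced by $y\mapsto yv_0$, where $v_0=(-\frac12,0,1)$.

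\begin{Le}\label{dictionary}
The metric Lie algebras $\rf\oplus\uf_1\oplus\uf_2$ with $\uf_1$ admissible are exactly the algebras $\lf_\Phi$.
\end{Le}

\begin{proof}
Identify $X\in\nf_1$ with the column $y\in\F^e$ such that $X(\xi)_j=\langle y_j,\xi\rangle$. Then $X(1)=\re y$. By \eqref{par}, the elements $(\Lu_u,\rho(u))$ and $D$ act by
\[
y\mapsto uy+\rho(u)y\qquad\text{and}\qquad y\mapsto y+By+y\beta.
\]
Write $\uf_1=\Phi\R^e$, where the columns of $\Phi$ are orthonormal for the real scalar product of $\F^e$. The first two conditions in \eqref{adm} say that $\re\Phi$ is invertible and that \eqref{datum} holds for some skew-symmetric $\tau(u)$ and $B'$.

The third condition is empty for $\F=\C$. For every $S\in\so(d)$ we have
\begin{equation}\label{trace}
\tr(S^t[X,X'])=2\sum_j\langle Sy_j,y'_j\rangle.
\end{equation}
For $\F=\Ha$ the decomposition $\so(4)=\Lu_{\im\Ha}\oplus\Ru_{\im\Ha}$ is orthogonal. So $[X,X']\in\Lu_{\im\Ha}$ if and only if $\sum\overline{y'_j}y_j$ is real, and $[X,X']\in\Ru_{\im\Ha}$ if and only if $\sum y_j\overline{y'_j}$ is real. Applied to the columns of $\Phi$, these conditions mean $\Phi\in\mathrm{Sp}(e)$ and $\Phi^t\in\mathrm{Sp}(e)$ respectively. Conversely, every datum gives an admissible space $\Phi\R^e$.

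The brackets \eqref{brackets} follow from \eqref{par} and \eqref{trace}. Put $\zeta=u-t+t\beta$. By \eqref{action},
\[
(u+tD+x+z)\,v_0=\bigl(\tfrac12\bar\zeta+z,\;(\re\Phi)x,\;\zeta\bigr),
\]
which gives \eqref{metric}.
\end{proof}

\begin{pr}\label{models}
The group associated with $\lf_\Phi$ is complete and has constant curvature $-1$.
\end{pr}

\begin{proof}
We have $\dim\lf_\Phi=\dim V-1$, and $\Hy^{e+d,d-1}$ is connected. It therefore suffices to show that no nonzero element of $\lf_\Phi$ kills a vector $v=(w,a,\xi)$ with $\langle v,v\rangle=-1$. Note that $\xi\neq0$ for such a vector.

Suppose that $u+tD+X+Y$ kills $v$. The last component of \eqref{action} gives $u\xi+t\xi\beta-t\xi=0$. Pairing with $\xi$ yields $t=0$, and then $u=0$. The middle component now gives $X\xi=0$. The group generated by the elements $(\Lu_u,\rho(u))$ preserves $\uf_1$ and is transitive on the unit sphere of $\F$. So $X=0$ by \eqref{adm}. Finally $Y\xi=0$, whence $Y=0$.
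\end{proof}

Call a representation $\rho$ on $\R^e$ \emph{quaternionic} if it commutes with an orthogonal right $\Ha$-module structure.

\begin{pr}\label{solve}
Data of size $e$ over $\F$ exist if and only if $d$ divides $e$.

Over $\Ha$, a representation $\rho$ occurs in a datum of type I if and only if it is quaternionic. It then determines $\tau$ up to equivalence. For fixed $\rho$ and $\tau$, the possible $\Phi$ form a nonempty open subset of a principal homogeneous space under the centralizer of $\tau$ in $\mathrm{Sp}(e)$. The data of type II arise from those of type I by the substitution
\[
(\rho,\tau,B,B',\beta,\Phi)\mapsto(\tau,\rho,B',B,\beta,\Phi^t).
\]
\end{pr}

\begin{proof}
Let $E=\F^r$, let $\rho$ commute with right multiplication by $\F$, and let $B=0$ and $\beta=0$. Then
\[
\uf_1=\{\xi\mapsto a\xi: a\in\F^r\}
\]
is admissible of type I, by \eqref{par}. This proves the existence statements.

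Over $\C$, the previous proof shows that $X\mapsto X\xi$ is a bijection $\uf_1\to E$ for every $\xi\neq0$. Its determinant therefore has constant sign on $\C\setminus\{0\}$. Replacing $\xi$ by $-\xi$ shows that $e$ is even.

Over $\Ha$, the last assertion follows by transposing \eqref{datum}. Here one uses that $B'$ commutes with $\tau$, because $D$ is central in $\rf$.

Consider type I. Let $V_j$ be the irreducible complex representation of $\su(2)$ of dimension $j+1$. Let $m_j$ and $n_j$ be its multiplicities in $\rho_\C$ and $\tau_\C$. Both are even for odd $j$, since $\rho$ and $\tau$ are real. The first equation in \eqref{datum} says that $\Phi$ is a unitary isomorphism between two representations on the right $\Ha$-module $\Ha^e$. As complex representations, these are $\tau_\C\oplus\tau_\C$ and $\rho_\C\otimes V_1$. Hence
\[
2n_j=m_{j-1}+m_{j+1},\qquad m_{-1}=0.
\]
This determines $\tau$. For odd $j$ it gives $4\mid m_{j-1}+m_{j+1}$, so $4\mid m_j$ for all even $j$, by descending induction. These divisibility conditions characterize quaternionic representations, and they imply $4\mid e$.

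Two unitary intertwiners differ by an element of the centralizer of $\tau$, and invertibility of $\re\Phi$ is an open condition.
\end{proof}

For $\rho=0$, the space $\uf_1$ in this proof gives the classical example. It is the product of the unit scalars with the Iwasawa group of $\mathrm U(m,1)$ or $\mathrm{Sp}(m,1)$. There are others.

\begin{exa}\label{exotic}
Let $\F=E=\Ha$, $\rho(u)=\Lu_u$, $B=0$ and $\beta=0$. For a unit quaternion $c$ with $\re c\neq0$, put
\[
\uf_1=\R\,\Ru_c\oplus\Lu_{\im\Ha}.
\]
This space is admissible of type I, since the bracket of $\Ru_c$ and $\Lu_u$ in $\nf$ is $-2(\re c)\Lu_u$. We obtain complete groups of signature $(8,3)$.

An isometric isomorphism between two of them is a conjugation in $\mathrm O(V)$. It preserves $W$, which is the common kernel of the nilradical, and it preserves the conformal class on $W^*$. For $X=t\Ru_c+\Lu_u$, the eigenvalues of $X^tX$ are
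\[
t^2+|u|^2\pm2|t|\,|u|\,|\im c|.
\]
Their largest ratio is $(1+|\im c|)/(1-|\im c|)$. So different values of $|\im c|$ give nonisomorphic pseudo-Riemannian Lie groups.
\end{exa}

\section{Proof of Theorem \ref{complete}}\label{s4}

The groups in the list are complete of curvature $-1$; for the third family this is Proposition \ref{models}. The assertion on signatures follows from the list and Proposition \ref{solve}.

Conversely, let $(L,h)$ be complete of curvature $-1$. By Theorem \ref{unimodular} we may assume that $L$ is not unimodular, and we may also assume $q\geq1$. Put $V=\R^{p,q+1}$ and $d=q+1$. Then $\lf\subset\so(V)$, and
\begin{equation}\label{free}
y\mapsto yv\ \text{ is a bijection }\lf\to v^\perp\text{ for every negative vector }v.
\end{equation}

If $q\geq2$, then $L\simeq\Hy^{p,q}$ is homotopy equivalent to $S^q$. A maximal compact subgroup of $L$ is then a homotopy sphere, so it is $\mathrm{SU}(2)$ and $q=3$. Thus $d\in\{2,4\}$.

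\subsection*{Step 1: an invariant maximal isotropic subspace}

This step goes back to Wolf; see \cite[Section 3.2]{Bad}.

No proper nonzero invariant subspace of $V$ is nondegenerate. Indeed, the squared norm of the projection onto it would be a nonconstant invariant function on $\Hy^{p,q}$. Moreover $V$ is not irreducible, since $\lf$ would then be reductive, hence unimodular. So a minimal nonzero invariant subspace $W$ is totally isotropic.

The image of $\Hy^{p,q}$ in $W^*=V/W^\perp$ contains every nonzero class, because the norm of a representative can be adjusted by adding an element of $W$. This image is a single orbit, so it equals $W^*\setminus\{0\}$. Hence $W^\perp$ contains no negative vector, and $\dim W=d$. In the notation of Section \ref{s3}, we have $\lf\subset\mf\oplus\nf$, and $L$ is transitive on $W^*\setminus\{0\}$.

\subsection*{Step 2: a grading of $\lf$}

The projection $\bar\lf$ of $\lf$ to $\mf$ acts irreducibly on $W^*$ and by skew-symmetric maps on $E$. It is therefore reductive. The form $\tr\ad$ vanishes on $[\lf,\lf]$ and on $\lf\cap\nf$. So it is nonzero on some $D\in\lf$ whose projection $(A,B)$ is central in $\bar\lf$.

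By Schur's lemma $A=-t+A_0$, where $t\in\R$ and $A_0$ is semisimple with imaginary eigenvalues. The eigenvalues of $\ad_{(A,B)}$ on $\mf$, $\nf_1$ and $\nf_2$ have real parts $0$, $t$ and $2t$ respectively. Since $\tr\ad_D\neq0$ on $\lf$, we have $t\neq0$, and we normalize $t=1$.

The map $\ad_{(A,B)}$ is invertible on $\nf_1$ and $\nf_2$. After conjugating by an element of $\exp\nf$, we may thus assume $D=(A,B)$. Decomposing $\lf$ according to the real parts of the eigenvalues of $\ad_D$ gives
\[
\lf=\rf\oplus\uf_1\oplus\uf_2,\qquad\rf\subset\mf,\quad\uf_i\subset\nf_i.
\]
Here $\rf=\bar\lf$ is reductive and $D$ is central in it.

Apply \eqref{free} to a negative vector $v=(w,0,\xi)$. We have $\uf_1v\subset E$ and $(\rf\oplus\uf_2)v\subset W\oplus W^*$. Hence $X\mapsto X\xi$ is a bijection $\uf_1\to E$ for all $\xi\neq0$, and
\begin{equation}\label{dim}
\dim\rf+\dim\uf_2=2d-1.
\end{equation}

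\subsection*{Step 3: $\rf$ acts conformally on $W^*$}

Let $d=2$. The image of $\rf$ in $\gl(2,\R)$ is irreducible, contains an element of nonzero trace, and has dimension at most $3$ by \eqref{dim}. It is therefore $\C$, acting on $W^*\simeq\C$.

Let $d=4$. We claim that the semisimple algebra $[\rf,\rf]$ is compact. Otherwise it contains a nonzero element $y$ which is diagonalizable over $\R$ on $V$. Necessarily $y=(A',0)$ with $\tr A'=0$. Let $s$ be an eigenvalue of $A'$.

The subspaces $\ker(A'-s)\subset W^*$ and $\ker(A'^t-s)\subset W$ are in duality, so their sum contains a vector $v\in\Hy^{p,3}$. On these subspaces $y+sD$ acts by $sA_0$ and $-sA_0^t$. Hence the orbit of $v$ under $\exp\R(y+sD)$ is bounded. The orbit map $L\to\Hy^{p,3}$ is a diffeomorphism, so this one-parameter subgroup is relatively compact in $L$. Therefore $A'-s+sA_0$ has only imaginary eigenvalues. This forces $A'=s\operatorname{Id}$, so $A'=0$, a contradiction.

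An abelian algebra cannot act irreducibly on $\R^4$, and $\mathrm{SU}(2)$ is maximal compact in $L$. Hence $[\rf,\rf]=\su(2)$. Choose an invariant scalar product on $W^*$ and use it to identify $W$ with $W^*$. The group $\mathrm{SU}(2)$ acts freely on the vectors $(-\frac12\xi,0,\xi)$ with $|\xi|=1$, hence on the unit sphere of $W^*$. So $W^*\simeq\Ha$, with $\su(2)$ acting by left multiplication. The center of $\rf$ then acts by right multiplications.

\subsection*{Step 4: identification of $\lf$}

In both cases $W^*=\F$ and $\rf$ acts on it conformally. An element of $\rf$ which kills $1\in W^*$ is skew-symmetric on $W^*$. It therefore kills $v_0=(-\frac12,0,1)$, and it is zero by \eqref{free}. Together with transitivity on $W^*\setminus\{0\}$, this gives $\dim\rf=d$. Thus $\rf$ has the form described in Section \ref{s3}.

By \eqref{dim}, $\dim\uf_2=d-1$. For $d=2$ this means $\uf_2=\nf_2$. For $d=4$, the $\su(2)$-module $\nf_2$ is the sum of the adjoint module $\Lu_{\im\Ha}$ and the trivial module $\Ru_{\im\Ha}$. These are its only three-dimensional submodules, so $\uf_2$ is one of them.

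Finally, $\uf_1$ is admissible by Step 2. Since $L$ is transitive, we may take $v_0$ as base point. Lemma \ref{dictionary} shows that $\lf$ is isometrically isomorphic to some $\lf_\Phi$. \qed

\section{Semisimple symmetric spaces which are Lie groups}\label{s5}

This section proves Theorem \ref{main}. The spaces in the list are Lie groups, by the Iwasawa decomposition and Theorem \ref{complete}, and so are their products.

For the converse, Lemma \ref{factor} reduces us to an irreducible space $M$. We assume that a connected group $L$ acts simply transitively on $M$ and that $M$ is not a group manifold. Then $\g$ is simple. By the proof of Theorem \ref{unimodular}, $\lf$ is not unimodular, so $\g$ is noncompact.

Choose a Cartan involution $\theta$ commuting with $\sigma$. Write $\g=\kf\oplus\pf$, and let $\pf=\pf_+\oplus\pf_-$ be the decomposition under $\sigma$. If $\sigma=\theta$, then $M$ is Riemannian of noncompact type up to the sign of the metric. We therefore assume $\sigma\neq\theta$, so that $\pf_+$ and $\pf_-$ are both nonzero. Let $G$ be the adjoint group, and let $K$ and $H$ be the connected subgroups with Lie algebras $\kf$ and $\h$. Recall that $K$ acts irreducibly on $\pf$.

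\begin{Le}\label{parabolic}
The algebra $\lf$ lies in the parabolic subalgebra defined by the nonnegative eigenvalues of $\ad_T$, for some nonzero $T\in\pf$. The norms of the components in $\pf_+$ and $\pf_-$ are constant on the orbit $K\cdot T$. Consequently, neither $\pf_+$ nor $\pf_-$ contains a maximal abelian subspace of $\pf$.
\end{Le}

\begin{proof}
The algebra $\lf$ is an ideal in its algebraic hull and is not reductive. So the hull has a nontrivial unipotent radical. By the Borel--Tits theorem \cite{BT}, a connected real algebraic subgroup with this property lies in a proper parabolic subgroup $P$. Such a subgroup is defined by some nonzero $T\in\pf$, and $G/P\simeq K\cdot T$ as $K$-spaces.

Since $L$ is transitive on $G/H$, the group $H$ is transitive on $G/P$. Write $H=(H\cap K)S$, with $S$ connected and triangular over $\R$. The group $S$ has a fixed point on the real projective variety $G/P$. Hence $H\cap K$ is already transitive on $K\cdot T$. It preserves $\pf_+$ and $\pf_-$, which proves the second assertion.

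The orbit $K\cdot T$ spans $\pf$, so both constant norms are nonzero. Thus the orbit meets neither $\pf_+$ nor $\pf_-$. But it meets every maximal abelian subspace of $\pf$.
\end{proof}

\begin{Le}\label{ideals}
Every simple ideal of $\kf$ is either fixed pointwise by $\sigma$ or exchanged with another one.
\end{Le}

\begin{proof}
Let $C\subset M$ be the orbit of $o$ under the compact simply connected group of $[\kf,\kf]$. It is a simply connected compact symmetric space, homotopy equivalent to $M$. A maximal compact subgroup $K_L$ of $L\simeq M$ is therefore semisimple, of dimension $\dim C$.

After a conjugation, the Lie algebra of $K_L$ lies in $[\kf,\kf]$. Then $K_L$ acts freely on $C$, and hence simply transitively. By the proof of Theorem \ref{unimodular}, all irreducible factors of $C$ are group manifolds. This is the assertion.
\end{proof}

Since $\pf$ is irreducible and $\pf_\pm\neq0$, the involution $\sigma$ is not the identity on $\kf$. Lemma \ref{ideals} leaves two cases.

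\subsection*{Case I: $\sigma$ is the identity on $[\kf,\kf]$}

Then $\g$ is Hermitian and $\sigma=-1$ on the center of $\kf$. So $\sigma$ is an antilinear involution of the complex $[\kf,\kf]$-module $\pf$, which is thus of real type. For the Hermitian algebras $\su(a,b)$, $\spl(2n,\R)$, $\so^*(2n)$, $\so(p,2)$, $\mathfrak e_{6(-14)}$ and $\mathfrak e_{7(-25)}$, this module is respectively
\[
\C^a\otimes\C^b,\quad S^2\C^n,\quad\Lambda^2\C^n,\quad\C^p,\quad\C^{16},\quad\C^{27}.
\]
It is of real type only for the algebras isomorphic to some $\so(p,2)$. These include $\su(1,1)$, $\spl(4,\R)$, $\su(2,2)$ and $\so^*(8)$.

An invariant real structure is unique up to a unit scalar. After conjugating by $K$ we thus have $\h=\so(p,1)$ and $M=\widetilde\Hy^{p,1}$. By Theorem \ref{complete}, $p$ is even. Also $p\neq2$, because $\g$ is simple.

\subsection*{Case II: $\sigma$ exchanges two simple ideals of $\kf$}

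The real simple Lie algebras for which $\kf$ has two isomorphic simple ideals are
\[
\so(n,n)\ (n\geq3),\quad\su(n,n)\ (n\geq2),\quad\spl(n,n),\quad\so(p,4),\quad\g_{2(2)}.
\]
The exchange must preserve the module $\pf$. This excludes $\g_{2(2)}$, where $\pf_\C=V_1\otimes V_3$. For $\so(3,4)$ it only allows the exchange of the two ideals of $\so(4)$. For $\so(4,4)$, every permutation of the four ideals of $\kf$ is induced by an automorphism, by triality. Since $\so(1,4)\simeq\spl(1,1)$ and $\so(2,4)\simeq\su(2,2)$, we may assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\pf$ is the space of $n\times n$ matrices over $\R$, $\C$ or $\Ha$, and $\sigma$ exchanges the left and right actions;
\item[(b)] $\g=\so(p,4)$ with $p\geq3$, and $\sigma$ fixes $\so(p)$ pointwise and exchanges the two ideals of $\so(4)$.
\end{enumerate}

In case (a), let $U^*$ denote the conjugate transpose of $U\in\pf$. The composite of $\sigma$ with $U\mapsto U^*$ is an isometry of $\pf$ normalizing each of the two actions and the center of $\kf$. Hence $\sigma(U)=aU^\dagger b$, where $a$ and $b$ are unitary and $U^\dagger$ is $U^*$ or, over $\C$, possibly $U^t$.

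The relation $\sigma^2=1$ gives $\sigma(aU)=\varepsilon\,aU^\dagger$ for a central unit scalar $\varepsilon$. We have $\varepsilon=\pm1$, except over $\C$ when $U^\dagger=U^*$. In that situation we arrange $\varepsilon=1$ by multiplying $a$ by a unit scalar. The matrices $aU$ with $U$ real and diagonal then form a maximal abelian subspace of $\pf$ contained in $\pf_+$ or $\pf_-$. This contradicts Lemma \ref{parabolic}.

In case (b) we have $\pf=\Hom(\R^4,\R^p)$ and $\sigma(U)=\pm Ur$, where $r$ is a reflection of $\R^4$. With the plus sign, $\h=\so(p,3)$ and $M=\Hy^{p,3}$. Theorem \ref{complete} then gives $4\mid p$.

It remains to exclude the minus sign. Here $\h=\so(p,1)\oplus\so(3)$, and $M$ is the space of oriented negative definite $3$-planes in $V=\R^{p,4}$. It is homotopy equivalent to $S^3$. So $L$ has maximal compact subgroup $\mathrm{SU}(2)$. As $L$ acts freely on $M$, it injects into $\mathrm{SO}_0(p,4)$.

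By Lemma \ref{parabolic}, $|T\xi|$ does not depend on the unit vector $\xi\in\R^4$. Thus $T$ is a multiple of an isometric embedding, and $L$ preserves a totally isotropic $4$-plane $W\subset V$.

A negative definite $3$-plane projects injectively to $W^*=V/W^\perp$. It therefore defines a hyperplane of $W^*$ together with a Euclidean metric on that hyperplane. Such pairs form a homogeneous space of $\mathrm{GL}(W^*)$ of dimension $3+6=9$, and $M$ maps onto it equivariantly. So the image of $L$ in $\mathrm{GL}(4,\R)$ is transitive on it. In particular this image is irreducible and has dimension at least $9$.

The image is then reductive with center of dimension at most $2$. Its semisimple part has dimension at least $7$. Since the image is irreducible, this part is $\spl(4,\R)$ or $\sll(4,\R)$. By the Levi decomposition, $\lf$ contains $\spl(4,\R)$. As $L$ is linear, it contains a compact subgroup with Lie algebra $\uf(2)$, of dimension $4$. This is impossible, since $\mathrm{SU}(2)$ is maximal compact in $L$.

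This completes the proof of Theorem \ref{main}. \qed

\section{Tables}\label{s6}

Table \ref{t1} collects the conclusions of the three theorems. Its last column concerns all left-invariant metrics locally isometric to the given space, complete or not.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
Space&Simply transitive groups&Unimodular groups\\
\hline
Riemannian, noncompact type&e.g.\ the Iwasawa group&none\\
\hline
Group manifold&e.g.\ the group itself&semisimple only\\
\hline
$\widetilde\Hy^{2m,1}$, $m\geq2$&$\lf_\Phi$ over $\C$, $e=2m-2$&none\\
\hline
$\Hy^{4m,3}$, $m\geq1$&$\lf_\Phi$ over $\Ha$, $e=4m-4$&none\\
\hline
Any other&none&none\\
\hline
\end{tabular}
\caption{Irreducible simply connected semisimple symmetric spaces as Lie groups}\label{t1}
\end{table}

\end{document}
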